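\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\hat{\mathcal{M}}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\SRM}{SRM}
\DeclareMathOperator{\Th}{Th}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof that ${[0,n]}\cup\{\omega\}$ is a spectrum]{A short proof that $[0,n]\cup\{\omega\}$ is the spectrum of a flat strongly minimal model complete theory with finite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spectrum of recursive models, strongly minimal theory, Hrushovski construction}
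\subjclass[2020]{03C57, 03D45, 03C30}

\begin{document}

\begin{abstract}
Andrews and Mermelstein realized $[0,n]\cup\{\omega\}$ as the spectrum of recursive models of a non-disintegrated, flat, model complete, strongly minimal theory with finite signature. We give a simpler proof. The theory is a reduct of an ordinary Hrushovski construction, and its recursive models are read off from a recursive copy of the generic.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a strongly minimal theory which is not countably categorical. By Baldwin and Lachlan \cite{BL}, its countable models are classified by dimension and can be listed as $M_0\prec M_1\prec\cdots\prec M_\omega$. The spectrum $\SRM(T)\subseteq\omega+1$ records which of them have recursive presentations, and the spectrum problem is to determine the sets that arise in this way. Known examples include $\{0\}$ \cite{Go}, $[0,n]$ \cite{Ku}, $[0,\omega)$ and $[1,\omega]$ \cite{KNS}, $\{1\}$ \cite{Ni}, $\{\omega\}$ \cite{HKS}, and $\{0,\omega\}$ \cite{A0w}.

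When the signature is finite, the geometry of algebraic closure restricts the answer. Andrews and Medvedev \cite{AMed} showed that the only possible spectra are $\emptyset$, $\{0\}$ and $[0,\omega]$ if $T$ is a modular expansion of a group, or if $T$ is disintegrated, meaning that $\acl(A)=\bigcup_{a\in A}\acl(a)$ for all non-empty $A$. There is more freedom among the flat theories introduced by Hrushovski \cite{Hr}.

\begin{defn}
A pregeometry is \emph{flat} if all finite-dimensional closed sets $E_1,\dots,E_m$ satisfy
\[
\dim\Big(\bigcup_i E_i\Big)\leq\sum_{\emptyset\neq s\subseteq\{1,\dots,m\}}(-1)^{\abs{s}+1}\dim\Big(\bigcap_{i\in s}E_i\Big).
\]
A strongly minimal theory is flat if $\acl$ is flat in its saturated models.
\end{defn}

Andrews \cite{A0n,A0w} obtained the spectra $[0,n]$, $[0,\omega)$ and $\{\omega\}$ from flat theories with finite signature. Our subject is the following further example.

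\begin{thm}[Andrews--Mermelstein \cite{AM}]\label{main}
For every $n\in\omega$ there is a strongly minimal, flat, non-disintegrated, model complete theory $T$, whose signature is one ternary relation symbol, with $\SRM(T)=[0,n]\cup\{\omega\}$.
\end{thm}

The same authors later showed that these examples, together with $\emptyset$ and $[0,\omega]$, account for all spectra of non-disintegrated flat model complete theories, with four possible exceptions \cite{AMflat}.

The proof in \cite{AM} uses auxiliary $(n+2)$-ary relations $R_i$, some of which are discarded in a $\Pi^0_2$ fashion. Discarding a relation raises dimensions. To protect the models of dimension at most $n$, that proof removes occurrences of the $R_i$ while building the recursive model, and repairs each removal with a dimension-lowering extension. To permit the removals, it lets Hrushovski's multiplicity function $\mu$ depend on how far a tuple is from being self-sufficient.

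The new idea here is to remove nothing. We arrange that every finite configuration of predimension at most $n$ is existentially definable in the final signature, whether or not the symbols in it are discarded. A discarded relation is then forgotten only on tuples of dimension $n+1$, so the models of dimension at most $n$ are unaffected. There are no removals and no repairs, and $\mu$ depends only on quantifier-free types. The one additional ingredient is a short counting argument, Lemma \ref{small}. We also replace the stage-by-stage tracking of obstructions in the diagonalization by an explicit r.e.\ set and a count of quantifiers.

Several ideas are borrowed. Section \ref{background} is Hrushovski's construction \cite{Hr}. Its treatment of the generic follows Ziegler \cite{Zi}, with a finite-to-one $\mu$ as in Baldwin and Holland \cite{BH}. Coding relations by numbers of extensions is due to Andrews \cite{A0n,A0w}. From \cite{AM} we take the relations $R_i$, the use of ``unblockable'' cycles as codes, the device of giving up one code only after the opponent has committed to the next, and the obstructions, which reappear in Lemma \ref{nonedges}. Lindstr\"om's test was applied to Hrushovski's construction by Holland \cite{Ho}. Everything we need about amalgamation is proved below, and only textbook results are quoted.

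\section{Background}\label{background}

\subsection{Notation}

Fix $n\in\omega$. Let $\L=\{R\}$ and $\hat\L=\{R\}\cup\{R_i\mid i\in\omega\}$, where $R$ is ternary and each $R_i$ has arity $n+2$. A \emph{graph} is an $\hat\L$-structure, possibly empty, whose relations hold only of tuples of distinct elements. Its \emph{edges} are the true statements $R(\bar a)$ and $R_i(\bar a)$; no symmetry is imposed. A graph is finite if it has finitely many vertices and edges.

We write $X\subseteq E$ if $X$ is a \emph{subgraph} of $E$, consisting of some vertices of $E$ and some of the edges among them. Subgraphs need not be induced. Unions and intersections are taken separately on vertices and on edges, and a set of vertices is treated as an edgeless graph. A \emph{copy of $B$ over $A$} in $E$ is a subgraph of $E$ isomorphic to $B$ by a map fixing the vertices of $A$.

\subsection{Predimension}

For a finite graph $X$, let $\abs{X}$ be its number of vertices, and let $\delta(X)$ be $\abs{X}$ minus its number of edges. With our conventions,
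\begin{equation}\label{mod}
\delta(X\cup Y)+\delta(X\cap Y)=\delta(X)+\delta(Y).
\end{equation}
A subgraph $D\subseteq E$ is \emph{strong}, written $D\leq E$, if $\delta(X\cap D)\leq\delta(X)$ for all finite $X\subseteq E$. It is immediate that $\leq$ is transitive, that $D\leq E$ implies $D\leq E'$ when $D\subseteq E'\subseteq E$, and that strong subgraphs are closed under finite intersections and directed unions. Taking $X$ to be one edge with its vertices shows that strong subgraphs are induced. By \eqref{mod}, a finite $D$ is strong if and only if $\delta(D)\leq\delta(X)$ for all finite $X\supseteq D$.

Suppose $\emptyset\leq E$, that is, $\delta\geq0$ on finite subgraphs. For finite $X\subseteq E$ put
\[
d(X)=\min\{\delta(Y)\mid X\subseteq Y\subseteq E,\ Y\text{ finite}\}.
\]
The graphs $Y$ attaining the minimum are strong, and by \eqref{mod} they are closed under union and intersection. The least of them is the \emph{hull} of $X$. The function $d$ depends only on the vertices of $X$. It is monotone, it is submodular by \eqref{mod}, and $0\leq d(X)\leq\abs{X}$. Hence it is the dimension function of a pregeometry $\cl$ on $E$, in which $\cl(X)$ consists of the vertices of the graphs attaining the minimum. We regard closed sets as induced subgraphs. They are strong, being directed unions of hulls.

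\begin{lem}\label{flat}
The pregeometry $\cl$ is flat.
\end{lem}
\begin{proof}
Given finite-dimensional closed sets $E_1,\dots,E_m$, write $E_s=\bigcap_{i\in s}E_i$ for $s\neq\emptyset$. Choose a finite $G\leq E$ containing a basis of each $E_s$. Then $G\cap E_s$ is strong, so $\delta(G\cap E_s)=\dim(E_s)$. By inclusion-exclusion on vertices and on edges,
\[
\dim\Big(\bigcup_iE_i\Big)\leq\delta\Big(\bigcup_i(G\cap E_i)\Big)=\sum_{s\neq\emptyset}(-1)^{\abs{s}+1}\dim(E_s).\qedhere
\]
\end{proof}

\subsection{Petals and flowers}

Petals are Hrushovski's minimally simply algebraic extensions, with the edges inside the base left out.

\begin{defn}
A \emph{petal} is a finite graph $P$ with a distinguished proper subset $F$ of its vertices, the \emph{base}, such that no edge lies inside $F$, $\delta(P)=\abs{F}$, and $\delta(Q)>\abs{Q\cap F}$ for every proper subgraph $Q$ with a vertex outside $F$. The vertices outside $F$ form the \emph{tip}.

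A \emph{flower} in $E$ is a finite family of petals in $E$ which have the same base, are isomorphic over it, and have pairwise disjoint tips.
\end{defn}

Every subgraph $Q$ of a petal satisfies $\delta(Q)\geq\abs{Q\cap F}$. Every edge of a petal meets the tip. Every vertex lies on an edge, since deleting an isolated vertex would give a subgraph violating the definition. By \eqref{mod},
\begin{equation}\label{absorb}
\delta(X\cup P)\leq\delta(X)\quad\text{whenever $X$ is finite and contains the base of $P$.}
\end{equation}
If $N\cap P$ is exactly the base of $P$, we write $N\oplus P$ for $N\cup P$. Then $N\leq N\oplus P$, because $\delta(X)-\delta(X\cap N)=\delta(X\cap P)-\abs{X\cap F}\geq0$.

\begin{lem}\label{tower}
If $A\leq D$ are finite, there is a chain $A=D_0\leq\dots\leq D_q=D$ in which each step adds an isolated vertex or has the form $D_{l+1}=D_l\oplus P$.
\end{lem}
\begin{proof}
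We may assume that $A\neq D$ and that no strong subgraph of $D$ lies strictly between them. If $\delta(X)>\delta(A)$ whenever $A\subsetneq X\subseteq D$, then $A\cup\{x\}$ is strong for any new vertex $x$, and so equals $D$. Otherwise some such $X$ has $\delta(X)=\delta(A)$. Any $X$ with this property is strong, and so equals $D$. Let $P$ consist of the vertices and edges of $D$ outside $A$, together with the set $F$ of vertices of $A$ lying on those edges. For $Q\subseteq P$ we have $\delta(Q)-\abs{Q\cap F}=\delta(A\cup Q)-\delta(A)$, so $P$ is a petal with base $F$.
\end{proof}

\begin{lem}\label{cross}
Let $D\leq E$, and consider a flower in $E$ with base $F$.
\begin{enumerate}[\rm(a)]
\item If $F\subseteq D$, then every petal whose tip meets $D$ is contained in $D$.
\item If more than $\abs{F}$ tips meet $D$, then $F\subseteq D$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P_1,\dots,P_r$ be the petals which are not contained in $D$ but whose tips meet $D$, and let $X=F\cup P_1\cup\dots\cup P_r$. Each $\delta(P_l\cap D)$ exceeds $\abs{F\cap D}$, so
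\[
\abs{F\cap D}+r\leq\delta(X\cap D)\leq\delta(X)=\abs{F}.
\]
Both claims follow.
\end{proof}

\subsection{Amalgamation}

The \emph{weight} of a petal $P$ with base $F$ is $w(P)=\abs{P}^2+i$, where $i$ is the largest index such that $R_i$ occurs in $P$, or $0$ if there is none. Thus $w(P)\geq4$ and $w(P)>\abs{F}^2+\abs{F}$, and up to isomorphism there are finitely many petals of each weight.

Suppose that to each petal $P$ we have attached, in an isomorphism-invariant way, a quantifier-free condition $\chi_P$ on its base. These conditions will be chosen in Section \ref{theory}. If $E$ contains the base of $P$, put
\[
\mu_E(P)=\begin{cases}w(P)+1&\text{if the base satisfies $\chi_P$ in $E$,}\\ w(P)&\text{otherwise.}\end{cases}
\]

\begin{defn}
A flower $P_1,\dots,P_r$ in $E$ is \emph{overfull} if $r>\mu_E(P_1)$. Let $\C$ be the class of graphs $E$, finite or not, such that $\emptyset\leq E$ and $E$ has no overfull flower.
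\end{defn}

The class $\C$ is universally axiomatizable, and it is closed under adding isolated vertices.

\begin{lem}\label{finite}
Let $E\in\C$, and let $X\subseteq B\subseteq E$ be finite with $\delta(B)=d(X)$. Then $E$ contains only finitely many copies of $B$ over $X$.
\end{lem}
\begin{proof}
Otherwise the $\Delta$-system lemma gives distinct copies $B_0,B_1,\dots$ which pairwise intersect in one graph $A\supseteq X$ and are isomorphic over $A$. They all attain the minimum defining $d(X)$, hence so does $A$. Thus $A\leq B_0$ and $\delta(A)=\delta(B_0)$, so the chain from $A$ to $B_0$ given by Lemma \ref{tower} begins by adding a petal. The images of this petal in the $B_l$ give arbitrarily large flowers over its base, a contradiction.
\end{proof}

\begin{lem}\label{cases}
Let $N\in\C$. If $N\oplus P\notin\C$, then it has an overfull flower, and any such flower is of one of two kinds.
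\begin{enumerate}[\rm(I)]
\item One of its petals is $P$, and the others lie in $N$.
\item Its base contains a vertex $x$ of the tip of $P$. Then each of its petals contains a different edge of $P$ through $x$.
\end{enumerate}
\end{lem}
\begin{proof}
An overfull flower exists because $\emptyset\leq N\leq N\oplus P$. Let $G$ be its base and $F$ the base of $P$. If $G\not\subseteq N$, we are in case (II), since petals have no isolated vertices. Suppose $G\subseteq N$. As $N\in\C$, some petal $Q$ of the flower is not contained in $N$. By Lemma \ref{cross}(a), the tip of any such $Q$ misses $N$. All edges of $Q$ meet that tip, so $Q\subseteq P$ and $Q\cap F=G$. Now $\delta(Q)=\abs{Q\cap F}$ forces $Q=P$ and $G=F$.
\end{proof}

\begin{lem}[Algebraic amalgamation]\label{amalg}
Let $A\leq N\in\C$ with $A$ finite, and let $D=A\oplus P\in\C$, where the tip of $P$ is disjoint from $N$. Then $D\leq N\oplus P$. Moreover, either $N\oplus P\in\C$, or $N$ contains a strong copy of $D$ over $A$.
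\end{lem}
\begin{proof}
For finite $X\subseteq N\oplus P$ we have $\delta(X)-\delta(X\cap D)=\delta(X\cap N)-\delta(X\cap A)\geq0$, so $D\leq N\oplus P$.

Suppose $N\oplus P$ has an overfull flower. It is not contained in $D$, since $D\in\C$. In case (II), each of its petals has an edge in $D$, so all the tips meet $D$. Parts (b) and (a) of Lemma \ref{cross} then put the flower inside $D$, which is impossible. So we are in case (I), and some petal $P'\subseteq N$ of the flower is not contained in $A$. By Lemma \ref{cross}(a) its tip misses $A$. Thus $A\oplus P'$ is a copy of $D$ over $A$, and it is strong in $N$ because $\delta(A\oplus P')=\delta(A)$.
\end{proof}

\begin{cory}[Strong amalgamation]\label{strongamalg}
If $N,D\in\C$ are finite, $A\leq N$ and $A\leq D$, then some finite $N'\in\C$ with $N\leq N'$ contains a strong copy of $D$ over $A$.
\end{cory}
\begin{proof}
Follow the chain of Lemma \ref{tower}. At each step, add an isolated vertex or apply Lemma \ref{amalg}.
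\end{proof}

\subsection{The generic}

Let $\D\subseteq\C$ be closed under isomorphism and strong subgraphs. A countable $N\in\D$ is \emph{generic for $\D$} if, whenever $A\leq N$ and $A\leq D\in\D$ with $D$ finite, $N$ contains a strong copy of $D$ over $A$. By back-and-forth, a generic is unique up to isomorphism, and every isomorphism between two of its finite strong subgraphs extends to an automorphism.

\begin{obs}\label{criterion}
If $N$ has infinite dimension, it suffices to check genericity for $D=A\oplus P$.
\end{obs}
\begin{proof}
Use Lemma \ref{tower}, noting that $A\cup\{x\}\leq N$ for any $x\notin\cl(A)$.
\end{proof}

By Corollary \ref{strongamalg} and the usual Fra\"iss\'e construction, recalled in Lemma \ref{recgeneric}, $\C$ has a generic $\hM$. It has edgeless strong subgraphs of all finite sizes, so its dimension is infinite.

\begin{lem}\label{generic}
\leavevmode
\begin{enumerate}[\rm(a)]
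\item No graph of the form $\hM\oplus P$ belongs to $\C$.
\item Every countable elementary extension of $\hM$ is isomorphic to $\hM$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Choose a finite $A\leq\hM$ containing the base of $P$ and a largest flower in $\hM$ of copies of $P$ over that base. If $\hM\oplus P\in\C$, then $A\oplus P\in\C$, and genericity enlarges the flower.

(b) Fix a petal $P$. Let $\sigma$ say that there is no overfull flower whose petals are isomorphic to $P$ or have weight less than the number of edges of $P$. Only finitely many isomorphism types of petals are involved, so $\sigma$ is a single sentence. By Lemma \ref{cases}, for $N\in\C$ we have $N\oplus P\in\C$ if and only if $N\oplus P\models\sigma$. Since $N\oplus P$ arises from $N$ by attaching a fixed finite graph to the base, the latter condition is expressed in $N$ by a first-order formula about the base, and this formula does not depend on $N$.

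Hence (a) passes to any countable $N\succeq\hM$. Finite strong subgraphs of $\hM$ remain strong in $N$, so $N$ has infinite dimension. By Lemma \ref{amalg} and Observation \ref{criterion}, $N$ is generic for $\C$.
\end{proof}

\section{Two technical facts}

The first fact lets us code information by counting petals. The second will show that the reduct to $\L$ retains nothing beyond what is coded.

\subsection{Unblockable petals}

\begin{lem}\label{unblock}
Let $P$ be a petal whose base lies in $\hM$ and whose tip vertices lie on at most three edges each. Then a largest flower in $\hM$ of copies of $P$ over its base has exactly $\mu_{\hM}(P)$ petals.
\end{lem}
\begin{proof}
Take the tip of $P$ disjoint from $\hM$. By Lemma \ref{generic}(a), $\hM\oplus P$ has an overfull flower. It has more than three petals, so it falls under case (I) of Lemma \ref{cases}. Thus at least $\mu_{\hM}(P)$ of its petals lie in $\hM$. The upper bound holds because $\hM\in\C$.
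\end{proof}

We apply this to three kinds of petals:
\begin{itemize}
\item a single edge $R_i(\bar b,c)$, with base $\bar b$;
\item the \emph{triangle} with edges $R(a,b,c)$, $R(b,c,a)$, $R(c,a,b)$ and empty base;
\item for $t>m\geq1$, the \emph{cycle} $\Omega(m,t)$, with base $a_1,\dots,a_m$, tip $c_1,\dots,c_t$, and edges $R(c_l,c_{l+1},a_{\min(l,m)})$ for $1\leq l\leq t$, where $c_{t+1}=c_1$.
\end{itemize}
The cycle is a petal: a proper subgraph omits an edge, so if it meets the tip then it has more tip vertices than edges. Every automorphism of the cycle fixes its base pointwise, since it rotates the tip and $a_m$ is the only base vertex on more than one edge.

\subsection{Small edges}

\begin{defn}
A finite graph $Y$ is \emph{small} if $\delta(Y)\leq n$. An edge is \emph{small in $E$} if it belongs to a small subgraph of $E$.
\end{defn}

\begin{lem}\label{small}
Let $\emptyset\leq E$, let $P_1,\dots,P_r$ be a flower in $E$ with base $F$, and let $\eps_1,\dots,\eps_r$ be edges of these petals which correspond under isomorphisms over $F$. Then all the $\eps_l$ are small in $E$, provided that one of the following holds.
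\begin{enumerate}[\rm(a)]
\item Some $\eps_l$ lies in a small $Y\subseteq E$ such that every edge of $Y$ meeting the tip of $P_l$ belongs to $P_l$.
\item More than $\abs{F}^2$ of the $\eps_l$ are small in $E$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $Q=Y\cap P_l$. Obtain $Y^-$ from $Y$ by deleting the tip of $P_l$ and the edges meeting it. Then $Y=Y^-\cup Q$ and $Y^-\cap Q=Q\cap F$. Given $m\leq r$, let $Q'$ be the image of $Q$ in $P_m$, which contains $\eps_m$. The graph $Y^-\cap Q'$ is a subgraph of $P_m$ containing $Q\cap F$, so $\delta(Y^-\cap Q')\geq\abs{Q\cap F}$. By \eqref{mod}, $\delta(Y^-\cup Q')\leq\delta(Y)\leq n$.

(b) Let $J$ be the set of $l$ for which $\eps_l$ is small. For $l\in J$ let $H_l$ be the hull of $\eps_l$, a small graph. If some $H_l$ contains $F$, then every $H_l\cup P_m$ is small by \eqref{absorb}, and we are done. So by Lemma \ref{cross}(b) we may assume that each $H_l$ meets at most $\abs{F}$ tips.

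Start with $Z=P_1\cup\dots\cup P_r$, so that $\delta(Z)=\abs{F}$. As long as some $H_l$ is not contained in $Z$, replace $Z$ by $Z\cup H_l$. Each step lowers $\delta(Z)$, because $\delta(Z\cap H_l)>\delta(H_l)$ by minimality of the hull. So the process stops after at most $\abs{F}$ steps, with every $H_l$ contained in $Z$. The hulls that were added meet at most $\abs{F}^2$ tips, so they all miss the tip of $P_l$ for some $l\in J$. Every edge of $Z$ meeting this tip belongs to $P_l$, and (a) applies with $Y=H_l$.
\end{proof}

\section{Constructing the theory}\label{theory}

We define a theory $T$ from an arbitrary set $S\subseteq\omega^2$. The set $S$ will be chosen in Section \ref{defeat}.

Let $Y_i$ be the graph on $\{1,\dots,n+2\}$ whose only edge is $R_i(1,\dots,n+2)$. It is not small. A \emph{pattern} is a graph $Y$ on a set $\{1,\dots,m\}$, $m\geq1$, which is either small or one of the $Y_i$. We write $Y(\bar x)$ for the conjunction of its edges, with $x_l$ in place of $l$. A \emph{code} is a pair $(Y,j)$, where $Y$ is a pattern and $j\in\omega$. It is \emph{spoiled} if $Y=Y_i$ for some $i$ with $(i,j)\in S$.

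Recursively, and independently of $S$, assign to the codes pairwise distinct numbers $t(Y,j)>\abs{Y}$. Let $\Omega_{Y,j}=\Omega(\abs{Y},t(Y,j))$. For a petal $P$, define
\[
\chi_P=\begin{cases}
Y(\bar a)&\text{if $P\cong\Omega_{Y,j}$ with base tuple $\bar a$, and $(Y,j)$ is not spoiled,}\\
\text{true}&\text{if $P\cong\Omega_{Y,j}$ and $(Y,j)$ is spoiled,}\\
\text{false}&\text{otherwise.}
\end{cases}
\]
This is well defined, as a petal isomorphic to some $\Omega_{Y,j}$ determines both the code and the order of its base. Let $\C$ and $\hM$ be the resulting class and generic. Let $\M$ be the reduct of $\hM$ to $\L$, and let $T=\Th(\M)$.

Let $\phi_{Y,j}(\bar x)$ be the existential $\L$-formula saying that $\bar x$ is the base tuple of a flower of $w(\Omega_{Y,j})+1$ copies of $\Omega_{Y,j}$. It does not depend on $S$, and $R$ occurs in it only positively. By Lemma \ref{unblock}, for every tuple $\bar a$ of distinct elements,
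\begin{equation}\label{coding}
\M\models\phi_{Y,j}(\bar a)\iff\hM\models Y(\bar a)\text{ or $(Y,j)$ is spoiled.}
\end{equation}

\begin{defn}
The symbol $R_i$ is \emph{hidden} if $(i,j)\in S$ for all $j$; the symbol $R$ is never hidden. An edge of a graph $E$ is \emph{visible in $E$} if its symbol is not hidden or it is small in $E$. Let $E^*$ be $E$ with the invisible edges deleted. Put $\C^*=\{E\in\C\mid E^*=E\}$ and $\M^*=(\hM)^*$.
\end{defn}

Equivalently, an $R_i$-edge is visible in $E$ when it is a conjunct of some $Y(\bar a)$ true in $E$, for some unspoiled code $(Y,j)$. Passing to $E^*$ therefore preserves all such statements $Y(\bar a)$. It follows that $\mu_{E^*}=\mu_E$ and $\M^*\in\C^*$. Together with \eqref{coding}, this description also gives the following.

\begin{obs}\label{edges}
A statement $R_i(\bar b)$ is an edge of $\M^*$ if and only if there are an unspoiled code $(Y,j)$ and a tuple $\bar a$ such that $\M\models\phi_{Y,j}(\bar a)$ and $R_i(\bar b)$ is a conjunct of $Y(\bar a)$.
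\end{obs}

If $D\leq E$ and $Y\subseteq E$ is small, then so is $Y\cap D$. Hence an edge of $D$ is visible in $D$ exactly when it is visible in $E$. In particular, $\C^*$ is closed under strong subgraphs.

\begin{lem}\label{stargeneric}
$\M^*$ has infinite dimension and is generic for $\C^*$.
\end{lem}
\begin{proof}
Edgeless strong subgraphs of $\hM$ are strong in $\M^*$, which gives the first claim. For the second we use Observation \ref{criterion}. Let $A\leq\M^*$ be finite and let $A\oplus P\in\C^*$, with the tip of $P$ disjoint from $\M^*$. By Lemma \ref{amalg}, it suffices to show that $\M^*\oplus P\notin\C$.

Let $E=\hM\oplus P$. The edges of $P$ are visible in $A\oplus P$, hence in $E$. As $\hM\leq E$, we get $E^*=\M^*\oplus P$. By Lemma \ref{generic}(a), $E$ has an overfull flower, say with base $G$. Since $\mu_{E^*}=\mu_E$, it is enough to show that this flower lies in $E^*$, that is, that its edges with hidden symbols are small in $E$. We already know this for the edges belonging to $P$. Consider the two cases of Lemma \ref{cases}.

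In case (I), $P$ is a petal of the flower, and every edge of $E$ meeting its tip belongs to $P$. So Lemma \ref{small}(a) applies.

In case (II), $G\not\subseteq\hM$, so at most $\abs{G}$ tips meet $\hM$, by Lemma \ref{cross}(b). The other petals have their tips inside the tip of $P$, so all their edges belong to $P$. There are more than $\abs{G}^2$ of them, because the flower has more than $\abs{G}^2+\abs{G}$ petals. So Lemma \ref{small}(b) applies.
\end{proof}

From now on, $d$ and $\cl$ are computed in $\M^*$, and $\acl$ is computed in $\M$.

\begin{lem}\label{sm}
We have $\acl=\cl$, and $\acl(\emptyset)$ is infinite. Every countable model of $T$ embeds elementarily in $\M$. The theory $T$ is strongly minimal, flat and non-disintegrated.
\end{lem}
\begin{proof}
Let $X$ be a finite set. If $x\in\cl(X)$, take a finite $B\subseteq\M^*$ containing $X\cup\{x\}$ with $\delta(B)=d(X)$. By Observation \ref{edges}, the vertices of $B$ satisfy an $\L$-formula all of whose solutions enumerate copies of $B$ in $\M^*$. So $x\in\acl(X)$ by Lemma \ref{finite}. If $x,y\notin\cl(X)$ and $A$ is the hull of $X$, then $A\cup\{x\}$ and $A\cup\{y\}$ are strong. By Lemma \ref{stargeneric}, some automorphism fixes $A$ and sends $x$ to $y$. There are infinitely many such $y$. Hence $\acl(X)=\cl(X)$, and all elements of $\M$ outside $\acl(X)$ have the same type over $X$.

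By compactness, any countable model of $T$ embeds elementarily in the reduct of a countable elementary extension of $\hM$, and so in $\M$ by Lemma \ref{generic}(b). Thus there is a unique non-algebraic $1$-type over any finite subset of any model of $T$. This means that $T$ is strongly minimal. It is flat by Lemma \ref{flat}.

The graph consisting of one edge $R(a,b,c)$ is in $\C^*$, so it has a strong copy in $\M^*$. There $c\in\cl(\{a,b\})$, while $d(\{a,c\})=d(\{b,c\})=2$. So $T$ is not disintegrated.

Finally, by Lemma \ref{unblock}, $\M^*$ contains a triangle, and it contains cycles $\Omega(1,t)$ of every length over a vertex of that triangle. By \eqref{absorb}, all their vertices lie in $\cl(\emptyset)$.
\end{proof}

An infinite algebraically closed subset of a strongly minimal structure is an elementary substructure. So the elementary substructures of $\M$ are exactly the closed sets, $M_k$ is the model of dimension $k$, and $M_\omega\cong\M$.

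For a countable $N\models T$, let $N^*$ be the expansion of $N$ by the $R_i$-edges described in Observation \ref{edges}, with $N$ in place of $\M$. Any elementary embedding $N\to\M$ identifies $N^*$ with a closed subgraph of $\M^*$. In particular, $N^*\in\C^*$.

\begin{lem}\label{mc}
$T$ is model complete.
\end{lem}
\begin{proof}
By Lindstr\"om's test \cite[Theorem 8.3.4]{Hodges}, a countable $\forall\exists$-theory which has no finite models and is categorical in some infinite power is model complete. By the Chang--\L o\'s--Suszko theorem, a countable theory is $\forall\exists$-axiomatizable if it is preserved under unions of $\omega$-chains of countable models. Since $T$ is uncountably categorical, it suffices to take countable models $N_0\subseteq N_1\subseteq\cdots$ of $T$, each a substructure of the next, and show that their union is a model of $T$.

The formulas $\phi_{Y,j}$ are existential, so $N_s^*$ is a subgraph of $N_{s+1}^*$. Let $U=\bigcup_sN_s^*$. Every finite subgraph of $U$ lies in some $N_s^*$, and $\mu_{N_s^*}\leq\mu_U$ because the conditions $\chi_P$ are positive. Hence $U\in\C^*$. As $U$ is the union of a chain of finite strong subgraphs, genericity lets us embed it strongly in $\M^*$. So assume $U\leq\M^*$. It remains to show that $U$ is closed.

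Let $x\in\cl(U)$. There are finite graphs $A\leq U$ and $B\subseteq\M^*$ with $A\cup\{x\}\subseteq B$ and $\delta(B)=\delta(A)$. By Lemma \ref{finite}, $\M^*$ contains a finite number $q$ of copies of $B$ over $A$, and they all lie in $\cl(A)$. Choose $s$ with $A\subseteq N_s^*$, so that $A\leq N_s^*$. Let $h$ be an isomorphism of $N_s^*$ onto a closed subgraph of $\M^*$. Both $A$ and $h(A)$ are strong in $\M^*$, so after composing with an automorphism we may assume that $h$ fixes $A$. Then $h(N_s^*)$ contains all $q$ copies. Therefore $N_s^*$, and hence $U$, contains $q$ copies of $B$ over $A$. One of them must be $B$, so $x\in U$.
\end{proof}

\section{Building the recursive models}

Assume in this section that $S$ is r.e.

\begin{lem}\label{recgeneric}
$\hM$ has a recursive presentation.
\end{lem}
\begin{proof}
Finite graphs are given by their lists of vertices and edges. For a finite $E$, we can decide whether $\emptyset\leq E$ and list the flowers of $E$. Each condition $r\leq\mu_E(P)$ is $\Sigma^0_1$, because spoiling a code can only increase $\mu$. So the finite members of $\C$ form an r.e.\ set.

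Enumerate the pairs $A\leq D$ of finite members of $\C$ with vertices in $\omega$, listing each infinitely often. We build finite graphs $\emptyset=A_0\leq A_1\leq\cdots$ in $\C$ on initial segments of $\omega$. If the $s$th pair satisfies $A\leq A_s$, search for a finite $A_{s+1}\in\C$ with $A_s\leq A_{s+1}$ which contains a strong copy of $D$ over $A$. The search ends by Corollary \ref{strongamalg}. Otherwise let $A_{s+1}=A_s$. The union is generic for $\C$, and it is recursive because each $A_s$ is an induced subgraph of it.
\end{proof}

\begin{cory}\label{positive}
$[0,n]\cup\{\omega\}\subseteq\SRM(T)$.
\end{cory}
\begin{proof}
Take $\hM$ recursive. Then $\M$ is a recursive copy of $M_\omega$. Let $I$ be an independent subset of $\M$ of size $k\leq n$. Then $\acl(I)$ consists of the vertices of the finite graphs $Y$ with $I\subseteq Y\subseteq\M^*$ and $\delta(Y)=k$. Here we may replace $\M^*$ by $\hM$, since every small subgraph of $\hM$ lies in $\M^*$. So $\acl(I)$ is an infinite r.e.\ subset of $\M$. Pulling back $R$ along a recursive enumeration of it without repetitions gives a recursive copy of $M_k$.
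\end{proof}

\section{Defeating the remaining models}\label{defeat}

\begin{lem}\label{nonedges}
Suppose $S$ is r.e.\ and $N$ is a recursive model of $T$ of finite dimension. Then the set of statements $R_i(\bar a)$, with $\bar a$ in $N$, which are \emph{not} edges of $N^*$ is $\Sigma^0_2$.
\end{lem}
\begin{proof}
The set of edges of $N^*$ is $\Sigma^0_2$ by its definition, since being unspoiled is $\Pi^0_1$. Fix a basis $I$ of $N$. We claim that $R_i(\bar a)$ is not an edge if and only if some finite $X\subseteq N^*$ contains $I$ and $\bar a$, has $\delta(X)=\abs{I}$, and does not have $R_i(\bar a)$ among its edges. Indeed, if $R_i(\bar a)$ is not an edge, then the hull of $I\cup\bar a$ is such an $X$. Conversely, any such $X$ is strong, hence induced. The condition in the claim is $\Sigma^0_2$.
\end{proof}

We now choose $S$. Write $\phi_{i,j}$ for $\phi_{Y_i,j}$, and let $W_x$ be the $x$th r.e.\ set. Effectively list all pairs $(N_e,\bar b_e)$, where $N_e$ is an $\L$-structure on $\omega$ whose relation is r.e.\ and $\bar b_e\in\omega^{n+1}$. The relation $N_e\models\phi_{i,j}(\bar a)$ is $\Sigma^0_1$ in all its arguments. For $i=\langle e,x\rangle$, let $c_i$ be the first element found, if any, with $N_e\models\phi_{i,0}(\bar b_e,c_i)$, and put
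\[
(i,j)\in S\iff j\in W_x,\ \ c_i\text{ is defined, and }N_e\models\phi_{i,j+1}(\bar b_e,c_i).
\]
The formulas $\phi_{i,j}$ do not depend on $S$, so this is an explicit definition of an r.e.\ set. Let $T$ be the corresponding theory.

\begin{lem}\label{negative}
No model of $T$ of finite dimension greater than $n$ has a recursive presentation.
\end{lem}
\begin{proof}
Suppose $N$ is such a recursive model. Choose $e$ so that $N=N_e$ and $\bar b=\bar b_e$ is an independent tuple. For the verification, identify $N$ with an elementary substructure of $\M$. Let $x\in\omega$ and $i=\langle e,x\rangle$.

By Lemma \ref{unblock}, $\hM\models\exists y\,R_i(\bar b,y)$. By \eqref{coding}, $\exists y\,\phi_{i,0}(\bar b,y)$ holds in $\M$, and hence in $N$. So $c_i$ is defined.

Next, $\phi_{i,j}(\bar b,c_i)$ holds for every $j$. Otherwise there is a $j$ such that it holds for $j$ and fails for $j+1$. The failure gives $(i,j)\notin S$. Then \eqref{coding} for $j$ yields $\hM\models R_i(\bar b,c_i)$, and \eqref{coding} for $j+1$ yields $\phi_{i,j+1}(\bar b,c_i)$, a contradiction.

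It follows that $(i,j)\in S$ if and only if $j\in W_x$. If $W_x\neq\omega$, then some code $(Y_i,j)$ is unspoiled, so $R_i(\bar b,c_i)$ is an edge of $N^*$. If $W_x=\omega$, then $R_i$ is hidden. In that case $R_i(\bar b,c_i)$ is not an edge of $N^*$, since $d(\bar b)=n+1$ and so no small subgraph of $N^*$ contains $\bar b$. Thus
\[
W_x=\omega\iff R_{\langle e,x\rangle}(\bar b,c_{\langle e,x\rangle})\text{ is not an edge of }N^*.
\]
The map $x\mapsto c_{\langle e,x\rangle}$ is recursive. By Lemma \ref{nonedges}, the $\Pi^0_2$-complete set $\{x\mid W_x=\omega\}$ is $\Sigma^0_2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The signature of $T$ is $\{R\}$. By Lemmas \ref{sm} and \ref{mc}, $T$ is strongly minimal, flat, non-disintegrated and model complete. By Corollary \ref{positive} and Lemma \ref{negative}, $\SRM(T)=[0,n]\cup\{\omega\}$.
\end{proof}

\begin{thebibliography}{AMer21b}

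\bibitem[And11a]{A0w} U.~Andrews, \emph{A new spectrum of recursive models using an amalgamation construction}, J. Symbolic Logic \textbf{76} (2011), 883--896.

\bibitem[And11b]{A0n} U.~Andrews, \emph{New spectra of strongly minimal theories in finite languages}, Ann. Pure Appl. Logic \textbf{162} (2011), 367--372.

\bibitem[AMed14]{AMed} U.~Andrews and A.~Medvedev, \emph{Recursive spectra of strongly minimal theories satisfying the Zilber trichotomy}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2393--2417.

\bibitem[AMer21a]{AM} U.~Andrews and O.~Mermelstein, \emph{$[0,n]\cup\{\omega\}$ is a spectrum of a non-disintegrated flat strongly minimal model complete theory in a language with finite signature}, J. Symbolic Logic \textbf{86} (2021); arXiv:1908.09387.

\bibitem[AMer21b]{AMflat} U.~Andrews and O.~Mermelstein, \emph{Recursive spectra of flat strongly minimal theories}, arXiv:2104.14550.

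\bibitem[BH00]{BH} J.~T. Baldwin and K.~Holland, \emph{Constructing $\omega$-stable structures: rank 2 fields}, J. Symbolic Logic \textbf{65} (2000), 371--391.

\bibitem[BL71]{BL} J.~T. Baldwin and A.~H. Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic \textbf{36} (1971), 79--96.

\bibitem[Gon78]{Go} S.~S. Goncharov, \emph{Constructive models of $\aleph_1$-categorical theories}, Mat. Zametki \textbf{23} (1978), 885--888.

\bibitem[HKS06]{HKS} D.~R. Hirschfeldt, B.~Khoussainov, and P.~Semukhin, \emph{An uncountably categorical theory whose only computably presentable model is saturated}, Notre Dame J. Formal Logic \textbf{47} (2006), 63--71.

\bibitem[Hod93]{Hodges} W.~Hodges, \emph{Model Theory}, Cambridge University Press, 1993.

\bibitem[Hol99]{Ho} K.~Holland, \emph{Model completeness of the new strongly minimal sets}, J. Symbolic Logic \textbf{64} (1999), 946--962.

\bibitem[Hru93]{Hr} E.~Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

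\bibitem[KNS97]{KNS} B.~Khoussainov, A.~Nies, and R.~A. Shore, \emph{Computable models of theories with few models}, Notre Dame J. Formal Logic \textbf{38} (1997), 165--178.

\bibitem[Kud80]{Ku} K.~Zh. Kudaibergenov, \emph{Constructivizable models of undecidable theories}, Sibirsk. Mat. Zh. \textbf{21} (1980), 155--158.

\bibitem[Nie99]{Ni} A.~Nies, \emph{A new spectrum of recursive models}, Notre Dame J. Formal Logic \textbf{40} (1999), 307--314.

\bibitem[Zie13]{Zi} M.~Ziegler, \emph{An exposition of Hrushovski's New Strongly Minimal Set}, Ann. Pure Appl. Logic \textbf{164} (2013), 1507--1519.

\end{thebibliography}

\end{document}
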